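# Path Integration on Hermitian Hyperbolic Space: The Parametric and Parabolic Coordinate Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Schrödinger equation on the Hermitian hyperbolic space HH(2) separates in twelve coordinate systems, and Grosche evaluated the path integral in six of them. We evaluate it in the other six, and in their analogues on HH($n$) for every $n\ge2$. We determine the wave-functions, their quantisation conditions and their normalisation, and we prove completeness and orthonormality. On HH(2) the wave-functions are products of Heun, confluent Heun or biconfluent Heun functions. In four of the six systems the basis depends on a free phase, and the operator which defines the separation constant is not essentially self-adjoint.

## 1 Introduction

This paper continues the study of free quantum motion on HH(2) in separable coordinates. Boyer, Kalnins and Winternitz [2] found that there are twelve such systems. Grosche [1] obtained the spectral expansion of the path integral in the spherical, the three equidistant and the two horicyclic systems. He left open the two elliptic systems, the semi-hyperbolic system and the three parabolic systems. We solve these six together, as the case $n=2$ of a result for HH($n$).

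The coordinates themselves are known. Their metric has the orthotoric form of [4], and in the recent classification of separable coordinates on complex space forms [5] they correspond to the trees with one vertex. It is also known that separated equations of this kind are of Heun type [7]. Kalnins, Miller, Hakobyan and Pogosyan [6] constructed the bound states of two related potentials on the hyperboloid. Free motion on HH(2) has no bound states, however, so the continuous spectrum is what has to be found.

The closest results on the continuous spectrum concern the real hyperbolic plane. Kalnins and Miller [8] constructed bases for its nine separable systems. Pogosyan and Yakhno [9] recently gave normalised bases for the three parabolic ones, where Bessel and Legendre functions suffice. Their hyperbolic-parabolic basis already contains a free parameter of the kind we meet below. Scattering with one radial and one compact separated variable is studied in [10]. General multiparameter theory [13] gives the existence of a spectral measure through a limit of finite boxes. We follow that idea and compute the limit. To our knowledge, no such expansion was previously available for the six systems on HH(2) or for their higher-dimensional analogues.

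There are two obstacles. The energy and the separation constants enter all the separated equations, so the integrations cannot be done one after another. Moreover, in four of the six systems both non-ignorable coordinates reach infinity. Neither separated equation then quantises the separation constant on its own. We shall see that the correct condition compares their two scattering phases.

As in [1,3], the path integral is understood as the kernel $K(T)$ of $e^{-iHT/\hbar}$ with $H=-\hbar^2\Delta_{LB}/2m$. We evaluate this kernel and do not discuss the convergence of the time lattice.

Section 2 introduces the coordinates, and Section 3 derives the solution for all $n$. Sections 4 and 5 go through the six systems on HH(2), and Section 6 summarises the results. Three technical parts of the proof are given in the appendices.

## 2 The Coordinate Systems

### 2.1 Definition

Let $\langle\cdot,\cdot\rangle$ be a Hermitian form on $\mathbb C^{n+1}$ with $n$ plus signs and one minus sign, $n\ge2$. Then $M=\mathrm{HH}(n)$ is the set $\langle y,y\rangle=-1$ modulo phases. The tangent space at $y$ is $y^\perp$ with scalar product $\mathrm{Re}\langle\cdot,\cdot\rangle$. This is the normalisation of [1].

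Let $J$ be a self-adjoint operator for this form, with one Jordan block for each eigenvalue. Put $P(z)=\det(z-J)$ and $R(z)=(z-J)^{-1}$. The coordinates $x_j$ are defined by

$$F(z)=\langle R(z)y,y\rangle=-\frac{U(z)}{P(z)},\qquad U(z)=\prod_{j=1}^n(z-x_j).\tag{2.1}$$

By the normal form of self-adjoint operators in an indefinite scalar product [14], there are linear coordinates $y_e,w_i$ in which

$$F(z)=\sum_{e\in\mathcal E}\frac{|y_e|^2}{z-e}+F_c(z).\tag{2.2}$$

Here $\mathcal E$ is a set of simple real eigenvalues, and $F_c$ is one of

$$\begin{aligned}
\text{(i)}\quad&-\frac{|w_0|^2}{z-c},\\
\text{(ii)}\quad&\frac{w_0\bar w_1}{z-c}+\frac{\bar w_0w_1}{z-\bar c}\qquad(\mathrm{Im}\,c\ne0),\\
\text{(iii)}\quad&\frac{2\,\mathrm{Re}(w_0\bar w_1)}{z-c}+\frac{|w_0|^2}{(z-c)^2},\\
\text{(iv)}\quad&\frac{2\,\mathrm{Re}(w_0\bar w_2)+|w_1|^2}{z-c}+\frac{2\,\mathrm{Re}(w_0\bar w_1)}{(z-c)^2}+\frac{|w_0|^2}{(z-c)^3}.
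\end{aligned}$$

The number $c$ is real except in (ii). The freedom $J\to-J$ has been used to fix the sign of the double pole in (iii). In (i) we use it to arrange that $c$ is not the largest eigenvalue.

The condition $\langle y,y\rangle=-1$ forces $w_0\neq0$, and also $w_1\ne0$ in (ii). Hence $y$ is a cyclic vector for $J$ exactly when all $y_e\neq0$. We call this open set $M^\circ$. Its complement consists of finitely many submanifolds of real codimension two.

Cut the real line at the real roots of $P$. Discard the two intervals adjacent to $c$ in case (i), and the interval immediately to the left of $c$ in case (iii). There remain $n$ intervals $I_1<\dots<I_n$. By (2.2) and $F\sim-1/z$, the function $F$ passes from positive to negative values on each of them when $y\in M^\circ$. Therefore

$$x\in I=I_1\times\dots\times I_n .$$

The interval $I_n$ is always unbounded. If $c$ is the smallest root in (i) or (iii), the other intervals are bounded, and we call the system *one-ended*. In all other cases $I_1$ is unbounded too, and the system is *two-ended*.

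Write $P(z)R(z)=z^n+\sum_{r=0}^{n-1}z^rB_r$. Together with the identity, the $B_r$ form a basis of the real polynomials in $J$. The operators $\exp(i\sum t_rB_r)$, taken modulo phases, form a group $G\cong\mathbb T^{|\mathcal E|}\times\mathbb R^{n-|\mathcal E|}$. Its circle factors are generated by the spectral projectors of the $e\in\mathcal E$. Fix $y^0\in M^\circ$, with coordinates $x^0$, and set

$$y(x,t)=\exp\Big(i\sum_rt_rB_r+\frac12\sum_j\int_{x_j^0}^{x_j}R(z)\,dz\Big)y^0 .\tag{2.3}$$

The square of the self-adjoint factor in (2.3) is $U(J)U^0(J)^{-1}$. For $g$ holomorphic near the roots of $P$, the number $\langle g(J)y^0,y^0\rangle$ is the sum of the residues of $-gU^0/P$ at these roots. It follows that $y(x,t)$ satisfies (2.1).

Two cyclic vectors with the same $F$ differ by a unique unitary polynomial in $J$. In each of the four normal forms such an operator belongs to $G$ up to a phase. Thus (2.3) maps $I\times G$ bijectively onto $M^\circ$.

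### 2.2 The Metric and the Hamiltonian

Put $v_j=R(x_j)y$. From $F(x_j)=0$ and the resolvent identity we get

$$\langle v_j,y\rangle=0,\qquad\langle v_i,v_j\rangle=-\delta_{ij}F'(x_j)=\delta_{ij}\frac{U'(x_j)}{P(x_j)} .$$

So the vectors $v_j,iv_j$ form an orthogonal frame, and $P(x_j)U'(x_j)>0$. By (2.3), $\partial_{x_j}=v_j/2$ and $\sum_rx_j^r\partial_{t_r}=iP(x_j)v_j$. This gives

$$\sqrt g=2^{-n}V(x),\qquad V(x)=\prod_{i<j}(x_j-x_i),$$

$$\Delta_{LB}=\sum_j\frac1{U'(x_j)}\Big[4\,\partial_{x_j}P(x_j)\,\partial_{x_j}+\frac1{P(x_j)}\Big(\sum_rx_j^r\partial_{t_r}\Big)^2\Big].\tag{2.4}$$

The ignorable coordinates $t_r$ are removed by Fourier expansion on $G$. We label the character $e^{ik\cdot t}$ by the polynomial $Q(z)=\sum_{r<n}k_rz^r$. Single-valuedness requires that $\ell_e=Q(e)/P'(e)$ be an integer for $e\in\mathcal E$. The measure dual to $dt$ is

$$dQ=(2\pi)^{-n}\prod_{e\in\mathcal E}\Big(\sum_{\ell\in\mathbb Z}\delta(\ell_e-\ell)\Big)\,d^nk .$$

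We discard the null sets $Q=0$ in case (ii) and $Q(c)=0$ in cases (iii) and (iv). All other $Q$ are called *generic*.

For fixed $Q$ we work in $L^2(I,V\,dx)$ and define

$$L_j=-4\,\partial_{x_j}P(x_j)\,\partial_{x_j}+\frac{Q(x_j)^2}{P(x_j)},\qquad
\sum_{r=0}^{n-1}z^rS_r=\sum_j\frac{U(z)}{(z-x_j)U'(x_j)}L_j .\tag{2.5}$$

Then $S_{n-1}=-\Delta_{LB}$. The coefficient of $L_j$, multiplied by $V$, is independent of $x_j$. Hence each $S_r$ is symmetric on $C_0^\infty(I)$.

The $S_r$ come from smooth operators on all of $M$. Indeed, let $\hat J$ be the compression of $J$ to $y^\perp$. Since $Jv_j=x_jv_j-y$, we have $\hat Jv_j=x_jv_j$. Thus (2.5) is $-\mathrm{div}\big(\mathrm{adj}(z-\hat J)\,\mathrm{grad}\big)$, where adj denotes the adjugate.

## 3 The Path Integral Solution

### 3.1 The Separated Equations

Fix a generic $Q$. By Lagrange interpolation, a product $\Phi_\lambda=\prod_jf_j(x_j)$ satisfies $S_r\Phi_\lambda=\lambda_r\Phi_\lambda$ for all $r$ if each factor solves

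$$-4(Pf')'+\frac{Q^2}Pf=\Lambda f,\qquad\Lambda(x)=\sum_{r=0}^{n-1}\lambda_rx^r .\tag{3.1}$$

Let $e$ be a finite end point of $I_j$. Choose $\tilde Q=\pm Q$ so that $\chi=\exp\int\tilde Q/(2P)\,dx$ stays bounded as $x\to e$ within $I_j$, taking the plus sign if both signs work. The substitution $f=\chi h$ turns (3.1) into an equation with polynomial coefficients,

$$(Ph')'+\tilde Qh'+\tilde\Lambda h=0,\qquad\tilde\Lambda=\tfrac14(\Lambda+2\tilde Q').\tag{3.2}$$

Appendix A constructs a solution with $h\to1$ at $e$. We call the corresponding $f$ the *principal solution* at $e$. It is entire in $\lambda$, real for real $\lambda$, and produces no boundary terms at $e$.

From now on $f_j$ is the principal solution at the left end point of $I_j$. If $I_1$ is unbounded, $f_1$ is the principal solution at its right end point. With $[f,g]=4P(fg'-f'g)$ and $\partial_r=\partial/\partial\lambda_r$, equation (3.1) gives

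$$[f,\partial_rf]'=-x^rf^2 .\tag{3.3}$$

For a bounded interval $I_j$, let $\tilde f_j$ be the principal solution at the right end point, and put $D_j(\lambda)=[f_j,\tilde f_j]$. If $D_j=0$, then $\tilde f_j=\kappa_jf_j$ with $\kappa_j\ne0$. Integrating (3.3) from both ends, we find at such a point

$$\partial_rD_j=\kappa_j\int_{I_j}x^rf_j^2\,dx .\tag{3.4}$$

Now let $\lambda_{n-1}=p^2+n^2$ with $p>0$, and let $\lambda'=(\lambda_0,\dots,\lambda_{n-2})$ be real. Infinity is a regular singular point of (3.1), with Frobenius solutions

$$g_\pm(x)=|x|^{(-n+ip)/2}\big(1+O(1/x)\big)\qquad(x\to\pm\infty).$$

We define amplitudes and phases by

$$f_n=2\,\mathrm{Re}(A_+g_+),\qquad f_1=2\,\mathrm{Re}(A_-g_-),\qquad A_\pm=|A_\pm|e^{i\delta_\pm}\ne0 .\tag{3.5}$$

In a one-ended system only $A_+$ is defined in this way, and we put $A_-=0$. We have $[g_+,\bar g_+]=-4ip$ and $[g_-,\bar g_-]=(-1)^{n+1}4ip$. Integrating (3.3) to infinity therefore gives, for $r\le n-2$,

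$$\partial_r\delta_+=\frac1{8p|A_+|^2}\int_{I_n}x^rf_n^2\,dx,\qquad
\partial_r\delta_-=\frac{(-1)^{n-1}}{8p|A_-|^2}\int_{I_1}x^rf_1^2\,dx .\tag{3.6}$$

### 3.2 Quantisation Conditions and Normalisation

For real $\theta$, let $\Gamma(Q,p,\theta)$ be the set of $\lambda'\in\mathbb R^{n-1}$ which satisfy

$$\begin{aligned}&D_j=0&&\text{for every bounded }I_j,\\&\delta_+-\delta_-\in\theta+\pi\mathbb Z&&\text{if the system is two-ended.}\end{aligned}\tag{3.7}$$

These are $n-1$ equations in both cases. On $\Gamma$ we define

$$\begin{aligned}
M_+&=\int V(x_1,\dots,x_{n-1})\prod_{j<n}f_j^2\,dx_j,\qquad
M_-=\int V(x_2,\dots,x_n)\prod_{j>1}f_j^2\,dx_j,\\
N&=|A_+|^2M_++|A_-|^2M_- ,
\end{aligned}\tag{3.8}$$

where $V$ denotes the Vandermonde product of the indicated variables. The integrals converge and are positive. They are the minors of the moment matrix $\big(\int x^rf_j^2\,dx\big)$ obtained by deleting the column $r=n-1$ and the last or the first row.

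By (3.4) and (3.6), the Jacobian of (3.7) with respect to $\lambda'$ is, up to sign,

$$M_+\prod\kappa_j\quad\text{(one-ended)},\qquad\frac{N\prod\kappa_j}{8p|A_+A_-|^2}\quad\text{(two-ended)}.\tag{3.9}$$

It never vanishes. Hence $\Gamma$ is discrete, and its points depend locally analytically on $p$ and $\theta$.

### 3.3 The Expansion in a Box

We use the following theorem of Faierman and Browne [11,12]. Consider $n$ equations $-(a_jf')'+b_jf=\sum_r\lambda_rc_{jr}f$ on compact intervals. Assume that the coefficients are smooth and real, that $a_j>0$, and that the boundary conditions are real, separated and independent of $\lambda$. Assume also that $\det(c_{jr}(x_j))$ has no zero on the closed box. Then the products of solutions belonging to the real eigenvalues $\lambda$ form an orthogonal basis of the $L^2$ space with weight $|\det(c_{jr})|$.

Fix $\tau\in\mathbb R$. Place a Dirichlet wall at $x_n=X$ and, in a two-ended system, another at $x_1=-e^{2\tau}X$. Move each finite end point inwards by $\varepsilon$ and impose $h'=0$ there. The closed intervals are now disjoint, so the theorem applies with weight $V$.

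Let $\phi\in C_0^\infty(I)$ be supported in the box, and put $\hat\phi(\lambda)=\int\phi\,\Phi_\lambda V\,dx$. Applying the theorem to $\phi$ and to $S_r\phi$ gives

$$\sum_\lambda\frac{|\hat\phi(\lambda)|^2}{\|\Phi_\lambda\|^2}=\|\phi\|^2,\qquad
\sum_\lambda|\lambda|^2\frac{|\hat\phi(\lambda)|^2}{\|\Phi_\lambda\|^2}=\sum_r\|S_r\phi\|^2 .\tag{3.10}$$

The right-hand sides do not depend on the box. Large $\lambda$ therefore contribute uniformly little to the first sum, and in taking limits we need only control bounded sets of $\lambda$.

First let $\varepsilon\to0$. By Appendix A, the functions whose common zeros are the eigenvalues converge locally uniformly on $\mathbb C^n$. Their limits are the $D_j$ and the values of $f_n$ and $f_1$ at the walls. At a common real zero, (3.3) and (3.4) show that the gradient of the $j$-th function is a nonzero multiple of the $j$-th row of the moment matrix, with the integrals cut off at the walls. The determinant of this matrix is

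$$N_X(\lambda)=\det\Big(\int x^rf_j^2\,dx\Big)=\int_{\rm box}\Phi_\lambda^2\,V\,dx>0 .$$

All limiting zeros are thus non-degenerate, and each attracts exactly one eigenvalue. The eigenfunctions converge boundedly, and hence in norm. Their orthogonality and (3.10) persist at $\varepsilon=0$, with $\|\Phi_\lambda\|^2=N_X$.

### 3.4 Removing the Walls

Let $X\to\infty$, and consider a compact set of $(p,\lambda')$ with $p>0$. The conditions at the walls read

$$\begin{aligned}
\delta_++\tfrac12p\log X+O(1/X)&\in\tfrac\pi2+\pi\mathbb Z,\\
\delta_-+\tfrac12p\log X+\tau p+O(1/X)&\in\tfrac\pi2+\pi\mathbb Z .
\end{aligned}\tag{3.11}$$

The error estimates also hold for the derivatives in $(p,\lambda')$. The second line is absent in a one-ended system.

Replace the second condition by the difference of the two. Together with $D_j=0$, this gives a system which converges in $C^1$ to (3.7) with $\theta=\tau p$. By (3.9), its solutions form curves $\lambda'(p)$ which converge in $C^1$ to the curves of $\Gamma(Q,p,\tau p)$. Along each curve, the first condition selects points with spacing

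$$\Delta p=\frac{2\pi}{\log X}\,\big(1+o(1)\big).$$

In the moment matrix only the column $r=n-1$ diverges. Its last entry is $2|A_+|^2\log X+O(1)$, and its first entry is $(-1)^{n-1}2|A_-|^2\log X+O(1)$. Expanding along this column yields

$$N_X=2N\log X+O(1).$$

The first sum in (3.10) is therefore a Riemann sum for the measure $dp/(4\pi N)$.

It remains to exclude a contribution from the threshold or below it. Appendix B shows that the terms with $\lambda_{n-1}\le n^2+\alpha$ contribute at most $C_\phi\,\alpha$, for every $\alpha>0$ and uniformly in $X$. We conclude that

$$\|\phi\|^2=\int_0^\infty dp\sum_{\lambda'\in\Gamma(Q,p,\tau p)}\frac{|\hat\phi(\lambda)|^2}{4\pi N}.\tag{3.12}$$

Integration over $Q$ gives the completeness relation on $M$. Appendix C extends it to arbitrary $\theta$, shows that it diagonalises $H$, and proves orthonormality. The complete solution is as follows.

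**Theorem.** *Let $n\ge2$, let $J$ be as in Section 2, and let $\theta=\theta(Q,p)$ be any real Borel function. For generic $Q$, $p>0$ and $\lambda'\in\Gamma(Q,p,\theta)$, put*

$$\Psi_{Q,p,\lambda'}=\sqrt{\frac{2^n}{4\pi N}}\;e^{ik\cdot t}\prod_{j=1}^nf_j(x_j),\qquad E_p=\frac{\hbar^2}{2m}(p^2+n^2).\tag{3.13}$$

*These functions are smooth on* HH($n$)*. The map $\mathcal F_\theta:\phi\mapsto\int\phi\,\Psi^*\sqrt g\,dx\,dt$ extends to a unitary operator from $L^2(\mathrm{HH}(n))$ onto the $L^2$ space of the measure $\int dQ\int dp\sum_{\lambda'}$. It carries $H$ into multiplication by $E_p$. Consequently*

$$K(y'',y';T)=\int dQ\int_0^\infty dp\sum_{\lambda'\in\Gamma(Q,p,\theta)}e^{-iE_pT/\hbar}\,\Psi_{Q,p,\lambda'}(y'')\,\Psi^*_{Q,p,\lambda'}(y'),\tag{3.14}$$

*with absolute convergence after integration against test functions in $y'$ and $y''$.*

### 3.5 The Case of HH(2)

For $n=2$ we write $Q=k_0+k_1x$ and $\Lambda=(p^2+4)x+\lambda$. The energy is $E_p=\hbar^2(p^2+4)/2m$, in agreement with [1]. Let $\|f_j\|^2=\int_{I_j}f_j^2\,dx$. In a one-ended system we obtain

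$$\Psi=\frac{e^{ik\cdot t}f_1(x_1)f_2(x_2)}{\sqrt\pi\,|A_+|\,\|f_1\|},\qquad D_1=0 .\tag{3.15}$$

In a two-ended system we obtain

$$\Psi=\frac{e^{ik\cdot t}f_1(x_1)f_2(x_2)}{\sqrt{\pi\big(|A_+|^2\|f_1\|^2+|A_-|^2\|f_2\|^2\big)}},\qquad\delta_+-\delta_-\in\theta+\pi\mathbb Z .\tag{3.16}$$

Two consequences hold in the two-ended case. First, (3.6) gives $\partial_\lambda(\delta_+-\delta_-)=N/(8p|A_+A_-|^2)$. Averaging (3.14) over constant $\theta\in[0,\pi)$ therefore removes the quantisation condition:

$$K=\int dQ\,e^{ik\cdot(t''-t')}\int_0^\infty dp\;e^{-iE_pT/\hbar}\int_{-\infty}^\infty d\lambda\;\frac{f_1(x_1'')f_1(x_1')f_2(x_2'')f_2(x_2')}{8\pi^2p\,|A_+A_-|^2}.\tag{3.17}$$

This expansion is exact, but it is overcomplete.

Second, *the operator $S_0$ is not essentially self-adjoint on $C_0^\infty(\mathrm{HH}(2))$.* Since $S_0\Psi=\lambda\Psi$ on all of $M$, each $\mathcal F_\theta^{-1}\lambda\,\mathcal F_\theta$ is a self-adjoint extension of $S_0$. The joint spectral measure of this extension, $H$ and $k$ is carried by the set (3.16). These sets are disjoint for constants $\theta$ which differ modulo $\pi$, so the extensions are distinct.

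## 4 The Parametric Coordinate Systems on HH(2)

We use the letters $\nu,\varrho,a$ as in [1]. In the parametric systems $P$ has three distinct roots $e,e',e''$. For each root $d$ put $\tilde\ell_d=\tilde Q(d)/P'(d)$; these three numbers sum to zero. At the end point $e$, the sign of $\tilde Q$ is chosen so that $\tilde\ell_e\ge0$.

Equation (3.2) is then Heun's equation. In the notation of [15], the principal solution at $e$ is

$$\begin{aligned}f^{(e)}(x)=\prod_d\big|(x-d)^{\tilde\ell_d/2}\big|\;H\!\ell\Big(&\frac{e''-e}{e'-e},\,-\frac{\Lambda(e)+2\tilde Q'}{4(e'-e)};\\&1+\frac{ip}2,\,1-\frac{ip}2,\,1+\tilde\ell_e,\,1+\tilde\ell_{e'};\ \frac{x-e}{e'-e}\Big),\end{aligned}\tag{4.1}$$

continued analytically along the interval.

### 4.1 Elliptic-I Coordinates

This is case (i) with $P=x(x-1)(x-a)$, $a>1$ and $c=0$. The ranges are $1<x_1=\varrho<a<x_2=\nu$. The residues of (2.1) give

$$|w_0|^2=\frac{\nu\varrho}a,\qquad|y_1|^2=\frac{(\nu-1)(\varrho-1)}{a-1},\qquad|y_a|^2=\frac{(\nu-a)(a-\varrho)}{a(a-1)} .$$

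Thus $z_1=y_1/w_0$ and $z_2=y_a/w_0$ are parametrised as in [1]. We have

$$\int dQ=\frac{a(a-1)}{4\pi^2}\sum_{\ell_1,\ell_a\in\mathbb Z}.$$

The system is one-ended. Its solution is (3.14), (3.15) with $f_1=f^{(1)}$ and $f_2=f^{(a)}$. The allowed $\lambda$ are those for which $f^{(1)}$ and $f^{(a)}$ are proportional on $(1,a)$.

### 4.2 Elliptic-II Coordinates

This is case (i) with the same $P$, but with $c=1$. The ranges are $x_1=\varrho<0$ and $x_2=\nu>a$. The measure $dQ$ is the same as before, with the sum now over $\ell_0,\ell_a$. The system is two-ended. Its solution is (3.14), (3.16), or equivalently (3.17), with $f_1=f^{(0)}$ and $f_2=f^{(a)}$.

### 4.3 Semi-Hyperbolic Coordinates

This is case (ii) with $P=x(x-a)(x-\bar a)$ and $x_1=\nu<0<x_2=\varrho$. Here

$$k_0=|a|^2\ell_0,\qquad\int dQ=\frac{|a|^2}{4\pi^2}\sum_{\ell_0\in\mathbb Z}\int dk_1 .$$

The system is two-ended, so (3.16) and (3.17) apply. Both factors are $f^{(0)}$, taken on the negative and on the positive half-line.

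## 5 The Parabolic Coordinate Systems on HH(2)

The three parabolic systems have $P=x^2(x+s)$ with $s=-1,1,0$. Write $\tilde Q=q_0+q_1x$. Then

$$\chi=\Big|1+\frac sx\Big|^{(q_0-sq_1)/2}e^{-sq_0/2x}\quad(s=\pm1),\qquad
\chi=\exp\Big(-\frac{q_0}{4x^2}-\frac{q_1}{2x}\Big)\quad(s=0).\tag{5.1}$$

Put $\beta=1-ip/2$ and $u=1/x$. The solutions at infinity are $g_\pm=\chi\,|x|^{-\beta}Y(u)$, where $Y(0)=1$ and

$$\begin{aligned}u(1+su)Y''&+\big[1-ip+(2s\beta-q_1)u-q_0u^2\big]Y'\\&+\big[s\beta(\beta-1)-q_1(\beta-\tfrac12)+\tfrac\lambda4-q_0\beta u\big]Y=0 .\end{aligned}\tag{5.2}$$

This is the confluent Heun equation for $s=\pm1$ and the biconfluent Heun equation for $s=0$. The coefficients of $Y=\sum c_lu^l$ are determined by $c_{-1}=0$, $c_0=1$ and

$$\begin{aligned}(l+1)(l+1-ip)\,c_{l+1}&+\big[s(l+\beta)(l+\beta-1)-q_1(l+\beta-\tfrac12)+\tfrac\lambda4\big]c_l\\&-q_0(l+\beta-1)\,c_{l-1}=0 .\end{aligned}$$

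The amplitudes are the Wronskians $A_+=i[f_2,\bar g_+]/4p$ and $A_-=i[f_1,\bar g_-]/4p$.

### 5.1 Elliptic-Parabolic Coordinates

This is case (iii) with $s=-1$ and $0<x_1=\nu<1<x_2=\varrho$. We have $\ell_1=k_0+k_1$ and $\int dQ=(2\pi)^{-2}\sum_{\ell_1}\int dk_0$. The system is one-ended, and its solution is (3.14), (3.15).

The factor $f_1$ decays like $e^{-|k_0|/2x}$, times a power, as $x\to0$. The quantisation condition requires it to behave like $(1-x)^{|\ell_1|/2}$ at $x=1$. The factor $f_2$ behaves like $(x-1)^{|\ell_1|/2}$ there.

### 5.2 Hyperbolic-Parabolic Coordinates

This is case (iii) with $s=1$, $x_1=-\varrho<-1$ and $x_2=-\nu>0$. (The range needed here is $\nu<0<1<\varrho$; the range printed in [1] is that of the preceding system.) We have $\ell_{-1}=k_0-k_1$ and $\int dQ=(2\pi)^{-2}\sum_{\ell_{-1}}\int dk_0$.

The system is two-ended, and (3.16) and (3.17) apply. The factor $f_1$ behaves like $|x+1|^{|\ell_{-1}|/2}$ at $x=-1$, and $f_2$ is the solution which decays at $x=0$.

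### 5.3 Semicircular-Parabolic Coordinates

This is case (iv) with $s=0$ and $x_1<0<x_2$. Both momenta are continuous, and $dQ=d^2k/4\pi^2$. With $x_2=\xi^{-2}$ and $x_1=-\eta^{-2}$, equation (2.4) gives the sextic Hamiltonian of [1]. Put $f_2=\xi^{3/2}\psi_2(\xi)$ and $f_1=\eta^{3/2}\psi_1(\eta)$. Then

$$\begin{aligned}
-\psi_2''+\Big[\xi^2(k_0\xi^2+k_1)^2-\frac{p^2+\frac14}{\xi^2}\Big]\psi_2&=\lambda\psi_2,\\
-\psi_1''+\Big[\eta^2(k_0\eta^2-k_1)^2-\frac{p^2+\frac14}{\eta^2}\Big]\psi_1&=-\lambda\psi_1 .
\end{aligned}\tag{5.3}$$

We take the solutions which decay at infinity. They exist for every $\lambda$, and at the origin

$$\psi_2\sim2|A_+|\sqrt\xi\,\cos(p\log\xi-\delta_+),\qquad\psi_1\sim2|A_-|\sqrt\eta\,\cos(p\log\eta-\delta_-).$$

The solution is (3.14), (3.16), or equivalently (3.17).

No quasi-exact solvability is needed. Each equation in (5.3) has a supercritical inverse-square term, for which a phase at the origin must be specified [16]. Condition (3.16) fixes only the difference of the two phases.

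## 6 Discussion and Conclusion

We have evaluated the path integral on HH(2) in the six coordinate systems left open in [1]. Together with that paper, this gives a solution in each of the twelve separable systems. The results are collected in Table 1.

*Table 1: The parametric and parabolic systems on HH(2).*

| System | $P(x)$ | $I_1$; $I_2$ | Wave-functions | Solution |
|---|---|---|---|---|
| Elliptic-I | $x(x-1)(x-a)$ | $(1,a)$; $(a,\infty)$ | Heun | (3.15) |
| Elliptic-II | $x(x-1)(x-a)$ | $(-\infty,0)$; $(a,\infty)$ | Heun | (3.16), (3.17) |
| Semi-hyperbolic | $x(x-a)(x-\bar a)$ | $(-\infty,0)$; $(0,\infty)$ | Heun | (3.16), (3.17) |
| Elliptic-parabolic | $x^2(x-1)$ | $(0,1)$; $(1,\infty)$ | confluent Heun | (3.15) |
| Hyperbolic-parabolic | $x^2(x+1)$ | $(-\infty,-1)$; $(0,\infty)$ | confluent Heun | (3.16), (3.17) |
| Semicircular-parabolic | $x^3$ | $(-\infty,0)$; $(0,\infty)$ | biconfluent Heun | (3.16), (3.17) |

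The separation constant is discrete at fixed $Q$ and $p$ in every orthonormal expansion found here. In the four two-ended systems its values depend on the phase $\theta$, while the propagator does not. The derivation also explains this freedom: $\theta=\tau p$ records the relative position of the two walls as they recede.

The solution is exact in the same sense as the spheroidal path integral in [3]. The separation constants are roots of explicit transcendental equations, and the amplitudes are Wronskians of convergent series. We do not claim to express them by gamma functions.

The theorem covers every one-vertex system on HH($n$). For $n\ge3$, the systems of [5] which belong to larger trees are not treated here.

## Appendix A: The Principal Solutions

Equation (3.2) reads $(P\chi^2h')'=-\chi^2\tilde\Lambda h$. We define $h$ by the Volterra equation

$$h(x)=1-\int_e^x\mathcal K(x,\xi)\,\tilde\Lambda(\xi)h(\xi)\,d\xi,\qquad
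\mathcal K(x,\xi)=\chi(\xi)^2\int_\xi^x\frac{dz}{P(z)\chi(z)^2}.\tag{A.1}$$

Suppose first that $Q(e)\ne0$. Then $\chi$ tends monotonically to zero as $x\to e$, and $1/(P\chi^2)=-(\chi^{-2})'/\tilde Q$. Hence, near $e$ and for $\xi$ between $e$ and $x$, we have $|\mathcal K|\le1/\min|Q|$.

Suppose instead that $Q(e)=0$. Since $Q$ is generic, $e$ is a simple root. Then $\chi$ is regular and nonzero at $e$, and $|\mathcal K|\le C\big|\log|\xi-e|\big|$.

In both cases the kernel has an integrable majorant. The Neumann series therefore converges uniformly near $e$, and locally uniformly in $\lambda\in\mathbb C^n$. The solution is entire in $\lambda$ and continuous in generic $Q$. It satisfies $h\to1$ and $P\chi^2h'\to0$ at $e$.

Let $f=\chi h$ and $f^\sharp=\chi h^\sharp$ be two such solutions, possibly with different $\lambda$. Since $\tilde Q\chi^2\to0$,

$$Pf'f^\sharp=P\chi^2h'h^\sharp+\tfrac12\tilde Q\chi^2hh^\sharp\longrightarrow0\qquad(x\to e).\tag{A.2}$$

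By Cauchy's estimates, the same holds when either factor is replaced by a $\lambda$-derivative.

Finally, move the lower limit in (A.1) inwards by $\varepsilon$. This gives the solution with $h=1$ and $h'=0$ at the shifted end point. Its difference from $h$ satisfies a Volterra equation whose inhomogeneous term tends uniformly to zero. By Gronwall's inequality it converges to $h$, uniformly near $e$ and locally uniformly in $\lambda$. The derivatives converge at interior points.

## Appendix B: The Threshold Estimate

Let $b=\frac12\sum_j\log|x_j-c|$. For a polynomial $g$ of degree at most $n-1$, the sum $\sum_jg(x_j)/U'(x_j)$ is the coefficient of $z^{n-1}$ in $g$. Applying this to the derivative of $P(z)/(z-c)$, we obtain from (2.4)

$$\Delta_{LB}\,b=2n,\qquad|\nabla b|^2\le\sum_j\frac{P(x_j)}{U'(x_j)\,|x_j-c|^2}.$$

In cases (ii)–(iv) the last sum equals $1$, because $P(z)/\big((z-c)(z-\bar c)\big)$ is a monic polynomial of degree $n-1$. In case (i) the residue theorem gives the value $1-P'(c)/U(c)=1-|w_0|^{-2}$. Hence

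$$W=n^2\big(1-|\nabla b|^2\big)+\sum_j\frac{Q(x_j)^2}{P(x_j)U'(x_j)}$$

is continuous and strictly positive on $I$. In case (i) the first term is positive. In the other cases the second term is positive, since a nonzero $Q$ cannot vanish at $n$ points.

Let $\psi$ be a finite linear combination of box eigenfunctions at $\varepsilon=0$. Expand $\int|\nabla\psi+n\psi\nabla b|^2\,V\,dx\ge0$ and integrate the cross term by parts. There are no boundary terms, because $\psi$ vanishes at the walls and $P(x)/(x-c)$ vanishes at the finite end points. Using (A.2) to identify the quadratic form of $S_{n-1}$, we get

$$(S_{n-1}\psi,\psi)-n^2\|\psi\|^2\ge\int W|\psi|^2\,V\,dx .$$

Now let $\psi$ be the projection of $\phi$ onto finitely many eigenfunctions with $\lambda_{n-1}\le n^2+\alpha$. The left-hand side is then at most $\alpha\|\psi\|^2$. By the Cauchy–Schwarz inequality,

$$\|\psi\|^2=(\phi,\psi)\le\sqrt{C_\phi\,\alpha}\;\|\psi\|,\qquad C_\phi=\int|\phi|^2W^{-1}\,V\,dx<\infty .$$

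Thus $\|\psi\|^2\le C_\phi\alpha$, which is the bound used in Section 3.4.

## Appendix C: Completion of the Proof of the Theorem

By (3.9) and the implicit function theorem, the set of admissible $(Q,p,\lambda')$ is a countable union of graphs of Borel functions of $(Q,p)$. All the sums below are therefore measurable.

### C.1 Diagonalisation of the Hamiltonian

On a compact subset of $M$ the $x_j$ are bounded. In cases (iii) and (iv) they also stay away from $c$, because $U(c)\ne0$. By (3.7) and Appendix A, $\Psi$ is therefore locally bounded on $M$. It solves the eigenvalue equation on $M^\circ$.

To pass across the sets $y_e=0$, let $\zeta$ be a smooth function equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Put

$$\zeta_\varepsilon=\prod_{e\in\mathcal E}\zeta\big(\log|y_e|/\log\varepsilon\big).$$

The sets $y_e=0$ have codimension two, and $\Delta_{LB}\log|y_e|=2n$ away from them. Hence, as $\varepsilon\to0$, we have $\nabla\zeta_\varepsilon\to0$ in $L^2_{\rm loc}$ and $\Delta_{LB}\zeta_\varepsilon\to0$ in $L^1_{\rm loc}$. Testing the equation against $\zeta_\varepsilon\phi$ shows that $\Psi$ solves it on $M$ as a distribution. By elliptic regularity $\Psi$ is smooth.

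Suppose the completeness relation holds on $C_0^\infty(M^\circ)$ for a given $\theta$, as it does for $\theta=\tau p$ by (3.12). Then $\mathcal F_\theta$ extends to an isometry, and $\mathcal F_\theta H\phi=E_p\mathcal F_\theta\phi$ for all $\phi\in C_0^\infty(M)$. On a complete manifold, $H$ is essentially self-adjoint on this domain [17]. Thus $\mathcal F_\theta$ intertwines all bounded Borel functions of $H$ with the corresponding functions of $E_p$. It also intertwines the action of $G$ with multiplication by the characters.

### C.2 Arbitrary Phase

Consider a two-ended system. For $\phi\in C_0^\infty(M^\circ)$ put

$$Z_\phi(Q,p,\theta)=\sum_{\lambda'\in\Gamma(Q,p,\theta)}|(\phi,\Psi_{Q,p,\lambda'})|^2 .$$

By C.1, $Z_\phi(Q,p,\tau p)\,dQ\,dp$ is the joint spectral measure of $k$ and $H$ in the state $\phi$. This measure does not involve $\tau$. Outside a null set of $(Q,p)$, the number $Z_\phi(Q,p,\tau p)$ is therefore finite and the same for all rational $\tau$. The same holds for each $S_r\phi$, which bounds $\sum|\lambda'|^2|(\phi,\Psi)|^2$ uniformly in rational $\tau$.

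Given any $\theta$, choose rational $\tau_i$ with $\tau_ip\to\theta$. By (3.9), the terms with bounded $\lambda'$ converge, and the remaining terms are uniformly small. Hence $Z_\phi(Q,p,\theta)$ is independent of $\theta$. The completeness relation, and with it C.1, holds for every Borel function $\theta(Q,p)$.

### C.3 Orthonormality

We must show that $\mathcal F_\theta$ is onto. Let $\Omega$ be a bounded Borel function supported on a single graph $\lambda'=\lambda'(Q,p)$, with $(k,p,\lambda')$ in a compact set on which $Q$ is generic and $p>0$. Such functions span a dense subspace.

By C.1, the projection $\mathcal F_\theta\mathcal F_\theta^*$ commutes with multiplication by $e^{-ip\sigma}$. So $\|\mathcal F_\theta^*(e^{-ip\sigma}\Omega)\|$ is independent of $\sigma\in\mathbb R$. The square of this norm is $\int\|\psi_\sigma\|^2dQ$, where

$$\psi_\sigma(x)=\int e^{-ip\sigma}\,\Omega\,\frac{\Phi_\lambda(x)}{\sqrt{4\pi N}}\,dp\ \in L^2(I,V\,dx).$$

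Restrict $(x_1,\dots,x_{n-1})$ to a compact box $C$, and put $x_n=e^{2\omega}$ with $\omega>\sigma/2$. In this region

$$\begin{aligned}
x_n^{n/2}f_n&=A_+e^{ip\omega}+\bar A_+e^{-ip\omega}+O(e^{-2\omega}),\\
V\,dx_n&=2x_n^n\,\big(1+O(e^{-2\omega})\big)\,V(x_1,\dots,x_{n-1})\,d\omega .
\end{aligned}$$

The first term of $f_n$ gives a fixed Fourier integral translated to $\omega=\sigma$. The second gives one translated to $\omega=-\sigma$, whose norm in the region tends to zero. The norm of the error term also tends to zero. By the Fourier–Plancherel theorem, the contribution of the region to $\|\psi_\sigma\|^2$ tends, as $\sigma\to\infty$, to

$$\int|\Omega|^2\,\frac{|A_+|^2M_+^C}N\,dp ,$$

where $M_+^C$ is the integral $M_+$ restricted to $C$.

In a two-ended system, the region with $x_1=-e^{2\omega}$, $\omega>\sigma/2$ and $(x_2,\dots,x_n)$ in a compact box gives the corresponding term with $|A_-|^2M_-$. The two regions are disjoint for large $\sigma$. Letting the boxes grow and using (3.8), we obtain

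$$\liminf_{\sigma\to\infty}\|\psi_\sigma\|^2\ge\int|\Omega|^2\,dp .$$

Fatou's lemma in $Q$ now gives $\|\mathcal F_\theta^*\Omega\|\ge\|\Omega\|$. Since $\mathcal F_\theta$ is an isometry, $\Omega$ lies in its range. The range is closed, so $\mathcal F_\theta$ is unitary. Formula (3.14) follows from C.1, and its absolute convergence follows from the Cauchy–Schwarz inequality. ∎
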